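\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{Ramsey Numbers of Even- and Odd-Linked Double Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{linked double star} $S_c(n,m)$ is a path on $c$ vertices with $n$ leaves attached to one end and $m$ leaves attached to the other. Karamchedu, Karamchedu, Klawe, and Vindas-Mel\'endez recently showed that
\[r(S_{2p}(n,m))=\max(2n+2p-1,\ n+2m+3p-1)\]
for $n\ge m\ge p-2\ge0$, and conjectured the same formula for all $n\ge m\ge2$ and $p\ge2$. We prove their conjecture. We also prove their conjecture for odd links,
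\[r(S_{2p+1}(n,m))=\max(2n+2m+2p-1,\ n+m+3p+1).\]
Thus Burr's lower bound is exact for every $c\ge3$; it is known not to be for $c=2$. Along the way, we determine the Ramsey number of every even cycle of length at least six with any number of pendant edges at one vertex.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Ramsey number} $r(G)$ of a graph $G$ is the least $N$ for which every red/blue coloring of the edges of $K_N$ has a monochromatic copy of $G$. In 1974, Burr \cite{Burr} showed that a tree with bipartition classes of sizes $a\ge b$ has Ramsey number at least $\max(2a-1,a+2b-1)$. Montgomery, Pavez-Sign\'e, and Yan \cite{MPY} proved that this bound is exact when the maximum degree is at most a small constant times the number of vertices. For large maximum degree it can fail, as Grossman, Harary, and Klawe \cite{GHK} and Norin, Sun, and Zhao \cite{NSZ} showed for double stars.

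In this paper, we study what happens when the central edge of a double star is subdivided. For $n\ge m$, the \emph{linked double star} $S_c(n,m)$ consists of a path on $c$ vertices, called the \emph{link}, with $n$ leaves attached to one end and $m$ leaves attached to the other. For $m\le1$ these trees are brooms, whose Ramsey numbers were found by Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{EFRS} and by Yu and Li \cite{YuLi}. We therefore assume throughout that $n\ge m\ge2$.

For even links, equality in Burr's bound reads
\begin{equation}\label{eq:even}
r(S_{2p}(n,m))=\max(2n+2p-1,\ n+2m+3p-1).
\end{equation}
For $p\ge2$, this was known in the following cases:
\begin{enumerate}
\item $p=2$, by Burr and Erd\H{o}s \cite{BE};
\item $m=2$ and either $n=2$ or $p\ge n+1$, by Liu and Chen \cite{LC};
\item $m\ge p-2$, by Karamchedu, Karamchedu, Klawe, and Vindas-Mel\'endez \cite{KKKV}.
\end{enumerate}
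For odd links, it reads
\begin{equation}\label{eq:odd}
r(S_{2p+1}(n,m))=\max(2n+2m+2p-1,\ n+m+3p+1),
\end{equation}
which Karamchedu and Klawe \cite{KK} proved when $n\ge2p+1$, and when $m=2$ and $n\le p-2$.

We prove \eqref{eq:even} for all $p\ge2$ and \eqref{eq:odd} for all $p\ge1$, with no further condition on $n$ and $m$. This settles Conjectures 1 and 2 of \cite{KKKV}.

The odd case relies on a result about the graph $C_{2h}^k$, a cycle on $2h$ vertices with $k$ pendant edges at one vertex. We show that
\[r(C_{2h}^k)=\max(2k+2h-1,\ k+3h-1)\qquad\text{for all }h\ge3,\ k\ge1.\]
Low and Kapbasov \cite{LK} proved this for $k\le\lceil(2h+1)/4\rceil$ and for part of the case $h=3$. Shah \cite{Shah} completed the case $h=3$ and asked about longer cycles; our formula answers his Question 6.1 affirmatively.

\subsection{Outline}
Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:even} gives the upper bound for even links. After treating $n\le p-1$ directly, we split according to whether the coloring has a polarized pair. The two main new tools are a Ramsey-type lemma for rooted brooms (Lemma \ref{lem:rooted}) and a lemma that finds brooms with many vertices in a given set (Lemma \ref{lem:count}). Section \ref{sec:odd} treats odd links, apart from $c=3$, which is in Appendix \ref{sec:three}. Section \ref{sec:conclusion} assembles the main theorem and lists open problems.

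\subsection{Attribution}
Polarized pairs, and the setups of Sections \ref{sec:pp} and \ref{sec:nopp}, come from \cite{KKKV}, which in turn draws on \cite{YuLi}. Starting from a monochromatic even cycle and applying Jackson's theorem in the other color goes back to \cite{EFRS}, and path rotations are due to P\'osa \cite{Posa}. The proof of Lemma \ref{lem:count} adapts the counting of vertex orderings in GPT-6 Astra's proof of the Erd\H{o}s--S\'os conjecture; see \cite{RS,Wood}. Lemma \ref{lem:prescribed} refines a theorem of Kostochka, Luo, and Zirlin \cite{KLZ} and uses their cycle extensions.

\section{Lower Bounds}\label{sec:lower}

\begin{lemma}[Due to Burr, \cite{Burr}]\label{lem:lower}
If $G$ is a connected bipartite graph with classes of sizes $a\ge b$, then $r(G)\ge\max(2a-1,a+2b-1)$.
\end{lemma}
\begin{proof}
Take two red cliques, of sizes $a-1$ and $a-1$ or of sizes $a+b-1$ and $b-1$, and join them by blue edges. The red components are too small for $G$, and the blue graph does not contain $K_{a,b}$, so it cannot contain $G$ either.
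\end{proof}

The class sizes are $n+p$ and $m+p$ for $S_{2p}(n,m)$, they are $n+m+p$ and $p+1$ for $S_{2p+1}(n,m)$, and they are $k+h$ and $h$ for $C_{2h}^k$. This gives the lower bound in all three formulas.

\section{Upper Bounds for Even Links}\label{sec:even}

In this section $p\ge3$ and $T=S_{2p}(n,m)$. We fix a coloring of $K_N$ with vertex set $V$, where
\[N=\max(2n+2p-1,\ n+2m+3p-1).\]

\subsection{Preliminaries}
We write $R(v)$ and $B(v)$ for the red and blue neighborhoods of $v$, and $R_W(v)$ and $B_W(v)$ for their intersections with a set $W$. A set is \emph{red-complete} to another if all edges between them are red. We identify paths and cycles with their vertex sets. On an oriented cycle, $v^+$ and $v^-$ are the successor and predecessor of $v$. All definitions and statements also apply with the colors exchanged.

\begin{definition}
A \emph{broom} consists of a path, its \emph{handle}, running from the \emph{tail} to the \emph{head}, and a possibly empty set of \emph{leaves} attached to the head.
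\end{definition}

\begin{definition}[\cite{KKKV}]
Two vertices $\rho_r,\rho_b$ form a \emph{polarized pair} if $|R(\rho_r)\cap B(\rho_b)|\ge n+1$.
\end{definition}

We use the following case of Hall's theorem without comment. A red path on $c$ vertices extends to a red $S_c(n,m)$ if, off the path, one end has at least $n$ red neighbors, the other has at least $m$, and at least $n+m$ vertices are red-adjacent to one end or both. We also need two known results.

\begin{lemma}[\cite{CH,FS,Rosta}]\label{lem:cycles}
We have $r(C_4)=6$, and $r(C_{2h})=3h-1$ for $h\ge3$.
\end{lemma}

\begin{lemma}[Due to Jackson, \cite{Jackson}]\label{lem:jackson}
Suppose a bipartite graph has classes $X,Y$ with $2\le|X|\le d$ and $|Y|\le2d-2$, and every vertex of $X$ has degree at least $d$. Then it has a cycle containing $X$.
\end{lemma}

\subsection{Small Stars}

\begin{lemma}\label{lem:small}
If $n\le p-1$, then our coloring contains a monochromatic $T$.
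\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:cycles}, we may assume there is a red cycle $C$ on $2p$ vertices. Let $W=V\setminus C$, so that $|W|=n+2m+p-1\le2(m+p)-2$. Call a vertex of $C$ \emph{light} if it has fewer than $n+m$ red neighbors in $W$, that is, at least $m+p$ blue ones.

Let $L$ be a set of light vertices with $2\le|L|\le p$, and let $w\in W$ have a blue neighbor in $L$. Lemma \ref{lem:jackson} gives a blue cycle that covers $L$ and alternates between $L$ and $W$. Whether or not $w$ lies on this cycle, it follows that
\begin{equation}\label{eq:path}
\text{some blue path starts at $w$, alternates between $W$ and $L$, covers $L$, and ends in $L$.}
\end{equation}

Suppose first that all vertices of $C$ are light. By averaging, some $w\in W$ has more than $p$ blue neighbors in $C$. Reserve $n$ of them, and apply \eqref{eq:path} to $p$ unreserved vertices that include another blue neighbor of $w$. The last vertex of the path has $m$ blue neighbors in $W$ off the path, so we have a blue $T$.

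Hence some vertex of $C$ is not light. The two neighbors on $C$ of any such vertex have at most $m-1$ red neighbors in $W$, as there is no red $T$. So we can choose a set $L$ of $p$ light vertices that contains a vertex $\ell_1$ with $|R_W(\ell_1)|\le m-1$. Let $K$ be the blue neighborhood in $W$ of another vertex of $L$; then $|K|\ge m+p$.

Let $w\in K$, and apply \eqref{eq:path} to $w$ and $L\setminus\{\ell_1\}$. Since $\ell_1$ shares at least $p+1$ blue neighbors in $W$ with each light vertex, the path extends to a blue path
\[P=\ell_1w_1\ell_2w_2\cdots\ell_pw,\qquad \ell_i\in L,\ w_i\in W.\]
Now $\ell_1$ has at least $n+m$ blue neighbors off $P$, so $w$ has at most $m-1$. Also, no edge $ww_i$ is blue. Otherwise the rotated path $\ell_1\cdots w_iw\ell_pw_{p-1}\cdots\ell_{i+1}$ would end at a light vertex and extend to a blue $T$. Thus each $w\in K$ has at most $m-1$ blue neighbors in $V\setminus L$.

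Since $|V\setminus L|=n+2m+2p-1$, every vertex of $K$ has red degree at least $n+m+2p-1$, and any two have at least $n+2p-1$ common red neighbors. Choose distinct $u_0,\dots,u_p\in K$ with $u_0u_1$ red. For $1\le i<p$, join $u_i$ to $u_{i+1}$ through a new common red neighbor. This gives a red path on $2p$ vertices whose ends each have $n+m$ red neighbors off it, and hence a red $T$.
\end{proof}

\subsection{Polarized Pair Exists}\label{sec:pp}

A polarized pair supplies the larger star in either color. The next lemma supplies the rest of the tree.

\begin{lemma}\label{lem:rooted}
Let $q\ge2$. Consider a colored complete graph on $W=W_r\sqcup W_b$, where $|W|\ge2m+3q-1$ and $|W_r|,|W_b|\ge q$. Then there is a broom with $2q$ handle vertices and $m$ leaves that is either red with tail in $W_r$, or blue with tail in $W_b$.
\end{lemma}
\begin{proof}
Call such a broom \emph{rooted}, and suppose there is none. A \emph{blue fan} is a $q$-set $L$ such that each of its vertices has at least $m+q$ blue neighbors outside $L$, and any two have at least $q$ common blue neighbors outside $L$. As $|W|-2q\ge2m+q-1$, we have the following criterion.
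\begin{itemize}
\item[(F)] If $L,L'$ are disjoint $q$-sets and each vertex of $L$ has at most $m-1$ red neighbors outside $L\cup L'$, then $L$ is a blue fan.
\end{itemize}

\step{Step 1: If $L$ is a blue fan, then every $w\notin L$ with a blue neighbor in $L$ lies in $W_r$.}
Order $L$ as $\ell_1,\dots,\ell_q$ with $\ell_qw$ blue. Greedily choose a blue path
\begin{equation}\label{eq:fan}
\ell_1w_1\ell_2\cdots w_{q-1}\ell_qw.
\end{equation}
Every $\ell_i$ has $m$ blue neighbors off this path. If $w\in W_b$, we therefore get a rooted broom with head $\ell_1$.

\step{Step 2: Every blue fan lies in $W_r$.}
Suppose $L=\{\ell_1,\dots,\ell_q\}$ is a blue fan with $\ell_1\in W_b$. Let $K=B(\ell_q)\setminus L$. Then $|K|\ge m+q$, and $K\subseteq W_r$ by Step 1. For $w\in K$, regard \eqref{eq:fan} as a handle with tail $\ell_1$. We see that $w$ has at most $m-1$ blue neighbors off it. No edge $ww_i$ is blue, since otherwise $\ell_1\cdots w_iw\ell_q\cdots\ell_{i+1}$ is the handle of a rooted broom. So every $w\in K$ has at most $m-1$ blue neighbors outside $L$.

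By (F), any $q$-set $S\subseteq K$ is a red fan. Since $|K\setminus S|\ge m$, there is a red edge from $S$ to $K\setminus S\subseteq W_r$. This contradicts Step 1 with the colors exchanged.

\step{Step 3: There is no monochromatic $K_{q,q}$ between $W_r$ and $W_b$, and there is no fan.}
By symmetry, suppose that $q$-sets $L\subseteq W_r$ and $L'\subseteq W_b$ are red-complete to each other. Each vertex of $L'$ ends a red path that starts in $L$ and spans $L\cup L'$, so it has at most $m-1$ red neighbors elsewhere. By (F), $L'$ is a blue fan, contrary to Step 2. This proves the first assertion. The second follows, since a blue fan would lie in $W_r$ and be red-complete to $W_b$.

\step{Step 4: A rooted broom.}
By Lemma \ref{lem:cycles} and symmetry, we may assume there is a red cycle $C$ on $2q$ vertices. Put $D=W\setminus C$, $J=W_r\cap C$, and $U=W_r\cap D$. Call a vertex of $C$ \emph{low} if it has at most $m-1$ red neighbors in $D$. A low vertex has at least $m+q$ blue neighbors in $D$, and any two share more than $q$. As there is no fan, the number $\lambda$ of low vertices is less than $q$.

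If $v\in J$, then $v^+$ and $v^-$ are low. If $v\in C$ has a red neighbor $u\in U$, then $v^{++}$ is low, because the handle $uvv^-\cdots v^{++}$ leaves $v^+$ available as a leaf in place of $u$. Likewise $v^{--}$ is low. Hence the set $F$ of vertices of $C$ that are blue-complete to $U$ has size at least $2q-\lambda>q$. By Step 3, we get $J\ne\emptyset$ and $|U|<m+q$. In particular $|D\cap W_b|\ge m$.

Fix $v\in J$, and let $\ell,\ell^{++},\dots,\ell'$ be the maximal run of low vertices, in steps of two, that contains $v^-$ and $v^+$. It does not wrap around $C$, as $\lambda<q$. By maximality, $\ell,\ell'\in F$ and $\ell^-\notin J$. So $\ell$ and the successors of the vertices of $J$ are distinct low vertices. Thus $\lambda\ge|J|+1$, and $|U|\ge q-|J|\ge q-\lambda+1$.

Start a blue path at a blue neighbor of $\ell$ in $D\cap W_b$, and move to $\ell$. Alternate between $q-\lambda+1$ vertices of $U$ and $q-\lambda$ vertices of $F$ that are not low, and then move to $\ell'$. Finally, visit the remaining low vertices through new common blue neighbors in $D$. This path has $q$ vertices in each of $C$ and $D$ and ends at a low vertex. It is therefore the handle of a rooted broom, a contradiction.
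\end{proof}

\begin{lemma}\label{lem:pp}
If $n\ge p$ and our coloring has a polarized pair, then it contains a monochromatic $T$.
\end{lemma}
\begin{proof}
Suppose not. Let $\rho_r,\rho_b$ be a polarized pair, and fix $A\subseteq R(\rho_r)\cap B(\rho_b)$ with $|A|=n+1$. Put $q=p-1$ and $W=V\setminus(A\cup\{\rho_r,\rho_b\})$, so $|W|\ge2m+3q-1$. Let $W_R$ and $W_B$ be the sets of vertices of $W$ with a red and a blue neighbor in $A$, respectively. These two sets cover $W$.

If $|W_R|,|W_B|\ge q$, then, as $|W|\ge2q$, we can partition $W$ into sets $W_r\subseteq W_R$ and $W_b\subseteq W_B$ of size at least $q$. Take the broom of Lemma \ref{lem:rooted}, and extend its tail through a vertex of $A$ to $\rho_r$ or $\rho_b$, according to its color. The other $n$ vertices of $A$ complete $T$.

So we may assume $|W_B|\le p-2$. Put $E=W_B\cup\{\rho_b\}$ and $X=V\setminus(A\cup E)$. Then $|E|\le p-1$, the set $X$ is red-complete to $A$, and
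\[|X|\ge N-n-p=\max(n+p-1,\ 2m+2p-1).\]

\step{Case 1: $|X|\ge n+m+p$.}
We argue as in \cite[Lemma 7]{KKKV}. A red edge $x_1x_2$ in $X$ gives a red path $a_1x_1x_2a_2x_3\cdots x_pa_p$ with $a_i\in A$ and $x_i\in X$, and this extends to a red $T$. So $X$ is a blue clique. A blue edge from $E$ to $X$ gives a blue path from $\rho_b$ into $X$ with at most four vertices, at most one of them in $A$. Continuing it inside $X$ yields a blue $T$. So $X$ is red-complete to $V\setminus X$. The clique $X$ has fewer than $n+m+2p$ vertices, whence $|V\setminus X|\ge m+p$. We obtain a red $K_{n+p,m+p}$, which contains $T$.

\step{Case 2: $|X|<n+m+p$.}
Since $|X|\ge2m+2p-1$, we have $n\ge m+p$. There is no red $K_{n+p,m+p}$, so $|X|=n+p-1$ and $|E|=p-1$. If $a\in A$ had a red neighbor $v\in A\cup E$, we could use $v$ as one leaf of the $n$-star centered at $a$, and embed the rest of $T$ between $A\setminus\{v\}$ and $X$. So all edges in $A\cup E$ that meet $A$ are blue.

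Suppose $x\in X$ has $p-1$ red neighbors in $X\cup E$. Avoiding these, take a path on $2p$ vertices that starts at $x$ and alternates between $X$ and $A$. These $p-1$ vertices and the $n+1-p$ unused vertices of $A$ give $n$ leaves at $x$. At least $n-p\ge m$ vertices of $X$ remain for the other end, giving a red $T$.

Hence each $x\in X$ has a blue neighbor in $E$ and at least $n\ge m+p$ blue neighbors in $X$. Greedily build a blue broom in $X$ with $p$ handle vertices and $m$ leaves. Extend its tail by one vertex of $E$ and then $p-1$ vertices of $A$. The remaining $n$ vertices of $A\cup E$ complete a blue $T$.
\end{proof}

\subsection{No Polarized Pair Exists}\label{sec:nopp}

\begin{lemma}\label{lem:count}
Let $H$ be a graph on $\nu$ vertices, let $B\subseteq V(H)$, and let $\mu\ge0$ and $t\ge1$ be integers. Suppose that
\[\sum_{b\in B}d_H(b)>(\mu+t-1)\nu.\]
Then $H$ has a path $z_0z_1\cdots z_j$ such that $z_1,z_j\in B$, exactly $t$ of $z_1,\dots,z_j$ lie in $B$, and $z_0$ has at least $\mu$ neighbors in $B$ off the path.
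\end{lemma}
\begin{proof}
Let $\pi=(\pi(0),\dots,\pi(\nu-1))$ be an ordering of $V(H)$. Say that a position $i\ge1$ is \emph{marked} in $\pi$ if the set $B\cap N_H(\pi(0))$ contains $\pi(i)$ and at least $\mu$ of $\pi(1),\dots,\pi(i-1)$. At least $|B\cap N_H(\pi(0))|-\mu$ positions are marked. So the expected number of marked positions in a uniformly random ordering exceeds $t-1$.

Choose $\pi_1$ uniformly at random. For $i=1,\dots,\nu-1$, obtain $\pi_{i+1}$ from $\pi_i$ by exchanging the entries in positions $0$ and $i$ if they are adjacent, and changing nothing otherwise. Each step is a bijection on orderings, so every $\pi_i$ is uniform. Therefore
\[\sum_{i=1}^{\nu-1}\Pr(i\text{ is marked in }\pi_i)>t-1.\]
Fix an outcome in which at least $t$ indices $i$ are marked in $\pi_i$, and let $i_0$ be the first of them.

The vertices that successively occupy position $0$, from $\pi_{i_0}$ onward, form a path $z_0z_1\cdots$. Each index $i$ that is marked in $\pi_i$ appends a vertex of $B$ to this path, and the first such vertex is $z_1$. The path avoids $\pi_{i_0}(1),\dots,\pi_{i_0}(i_0-1)$, which include $\mu$ neighbors of $z_0$ in $B$. It remains to stop the path at its $t$-th vertex in $B$ after $z_0$.
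\end{proof}

\begin{lemma}\label{lem:nopp}
If our coloring has no polarized pair, then it contains a monochromatic $T$.
\end{lemma}
\begin{proof}
We may assume that the largest degree in either color is the red degree of a vertex $u$. Put $A=R(u)$ and $B=B(u)$. Every vertex has red degree at least $N-1-|A|=|B|$. As there is no polarized pair, every vertex has at most $n$ blue neighbors in $A$. Define $s$ by
\[|A|=n+m+2p-1-s.\]
Since $|A|\ge(N-1)/2\ge n+p-1$, we have $s\le m+p$.

It suffices to find a red broom in $A\cup B$ with at most $m$ leaves, at most $2p-2$ handle vertices, and at least $s$ vertices in $B$. Indeed, while such a broom is being enlarged and has fewer than $m+2p-1$ vertices, it misses at least $n+1$ vertices of $A$. So any of its vertices has an unused red neighbor in $A$. We can thus enlarge it to have $m$ leaves, $2p-1$ handle vertices, and its tail in $A$. Then $u$ and $n$ unused vertices of $A$ complete a red $T$. If $s\le0$, a single vertex is a suitable broom.

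\step{Case 1: $1\le s\le m+p-1$.}
Put $g=N-(n+m+2p)=\max(n-m-1,m+p-1)$. Then $|B|=g+s$ and
\[N-1=g+(n-m-1)+2(m+p)\le4g+2.\]
Since $|B|>0$ and $|B|^2=\big((g+1)+(s-1)\big)^2\ge4(g+1)(s-1)$, we get
\[|B|^2>(s-1)(N-1).\]
Let $H$ be the red graph on $A\cup B$ with the edges inside $A$ deleted. Each vertex of $B$ has degree at least $|B|$ in $H$. Apply Lemma \ref{lem:count} with $\mu=\min(m,s-1)$ and $t=s-\mu\le p-1$. The resulting path has no two consecutive vertices in $A$, so it has at most $2t\le2p-2$ vertices. With the $\mu$ leaves at $z_0$, it is a suitable broom.

\step{Case 2: $s=m+p$.}
Here $|A|=|B|=n+p-1$ and $n\ge2m+p$, so the two colors play symmetric roles (compare \cite[Lemma 24]{KKKV}). We may thus assume that at most half of the edges between $A$ and $B$ are red. Then the red graph on $B$ has average degree at least $|B|/2>m+p-2$. Lemma \ref{lem:count}, applied to this graph with $\mu=m$ and $t=p-1$, gives a broom in $B$ with $p$ handle vertices and $m$ leaves, which is suitable.
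\end{proof}

\section{Upper Bounds for Odd Links}\label{sec:odd}

Deleting one vertex from a cycle on $2p+2$ vertices leaves a link of the right length. We first find such a cycle with a large star attached, and then turn it into the tree.

\subsection{Cycles Through a Prescribed Vertex}

Let $d\ge3$. Consider a bipartite graph with classes $X,Y$, where $|Y|\le2d-1$ and every $x\in X$ has a neighborhood $\Gamma(x)$ of size at least $d$. Any two vertices of $X$ have a common neighbor.

\begin{definition}\label{def:ordinary}
Two vertices of $X$ are \emph{twins} if they have the same neighborhood, and \emph{opposite} if they have exactly one common neighbor. A set $L\subseteq X$ is
\begin{itemize}
\item \emph{split} if it consists of two opposite vertices and twins of these two;
\item a \emph{sunflower} if $|L|=d$, $|Y|=2d-1$, and for some $(d-1)$-set $Z$ its neighborhoods are the $d$ sets $Z\cup\{y\}$ with $y\in Y\setminus Z$;
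\item \emph{ordinary} if it is neither split nor a sunflower.
\end{itemize}
\end{definition}

Opposite vertices exist only if $|Y|=2d-1$; they have degree exactly $d$, and their neighborhoods cover $Y$. In particular, a set containing a vertex of degree greater than $d$ is ordinary. Any two vertices of a split set are twins or opposite, whereas no two vertices of a sunflower are.

Without the vertex $w$, the next lemma is \cite[Theorem 1.7]{KLZ}.

\begin{lemma}\label{lem:prescribed}
If $L$ is ordinary and $2\le|L|\le d$, then some cycle meets $X$ exactly in $L$. It can be chosen through any given $w\in Y$ with at least two neighbors in $L$.
\end{lemma}
\begin{proof}
Such a vertex $w$ always exists; fix one. Let $Q=x_1y_1\cdots x_jy_j$ be a cycle through $w$ with all $x_i\in L$ (indices modulo $j$), and let $x\in L\setminus Q$. We claim that some cycle through $w$ meets $X$ in $\{x,x_1,\dots,x_j\}$, unless the $x_i$ are all twins and are opposite to $x$. Suppose there is no such cycle. Write $F(v)=\Gamma(v)\setminus Q$, $I=\{i:y_i\in\Gamma(x)\}$, and $t=|I|$.

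Let $t=0$. If $y_i\ne w$, we cannot replace $y_i$ by a path $yxy'$. So $\Gamma(x)\cap\Gamma(x_i)$ and $\Gamma(x)\cap\Gamma(x_{i+1})$ are the same singleton. This holds for all but one $i$, so the $x_i$ are twins opposite to $x$.

Let $t\ge1$. The sets $F(x)$ and $F(x_{i+1})$, for $i\in I$, are pairwise disjoint. Indeed, if $u\in F(x)\cap F(x_{i+1})$, we can insert $xu$ after $y_i$. If $u\in F(x_{i+1})\cap F(x_{i'+1})$, we can use the cycle $y_ixy_{i'}x_{i'}\cdots x_{i+1}ux_{i'+1}\cdots x_i$. Hence
\[(d-t)+t(d-j)\le|Y|-j\le2d-1-j,\]
which gives $(t-1)(d-j-1)\le0$. As $j<d$, equality holds throughout. So these sets partition $Y\setminus Q$, and each $x_{i+1}$ with $i\in I$ has degree $d$ and is adjacent to all of $y_1,\dots,y_j$. Reversing $Q$ gives the same conclusions for the vertices $x_i$ with $i\in I$.

Fix $i\in I$. No $x_l$ has a neighbor $u\in F(x)$. We know this for $l\in\{i,i+1\}$, and for other $l$ we could use the cycle $y_ixux_ly_l\cdots x_iy_{l-1}x_{l-1}\cdots x_{i+1}$. If $t=1$, it follows that $y_i$ is the only common neighbor of $x$ and each $x_l$, so the $x_l$ are twins opposite to $x$.

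If $t\ge2$, then $j=d-1$, and $t<j$ because $L$ is not a sunflower. Choose $i\in I$ with $i-1\notin I$. The nonempty set $F(x_i)$ meets $F(x_{i'+1})$ for some $i'\in I$. Choose $i''\in I\setminus\{i'\}$ and exchange the places of $x_i$ and $x_{i''+1}$ on $Q$. The new cycle violates the disjointness shown above. This proves the claim.

Now choose neighbors $x,x'\in L$ of $w$, not twins if possible. If they are opposite, some vertex of $L$ is a twin of neither. It has neighbors in $\Gamma(x)\setminus\{w\}$ and in $\Gamma(x')\setminus\{w\}$, so $xwx'$ lies on a $6$-cycle. If they are not opposite, $xwx'$ lies on a $4$-cycle. Enlarge this cycle using the claim for as long as possible.

Suppose we stop before covering $L$. Then $x,x'$ are twins, so all neighbors of $w$ in $L$ are twins. Moreover, each vertex of $L$ is a twin of $x$ or opposite to it. Since $L$ is not split, two vertices $v,v'\in L$ opposite to $x$ have different common neighbors $z,z'$ with $x$, and neither of these is $w$. For $u\in Y\setminus\Gamma(x)$, the cycle $xwx'zvuv'z'$ contains vertices that are not twins. The claim enlarges it to cover $L$.
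\end{proof}

\subsection{Even Cycles with Pendant Edges}

\subsubsection{Notation}
Fix $h\ge3$ and $k\ge1$. Put $d=\max(k,h)$, and fix a coloring of $K_N$, where now
\[N=2h+k+d-1=\max(2k+2h-1,\ k+3h-1).\]
A \emph{ring} is a monochromatic cycle on $2h$ vertices; one exists by Lemma \ref{lem:cycles}. For a red ring $C$, put $W=V\setminus C$, so $|W|=k+d-1\le2d-1$. A vertex of $C$ is \emph{heavy} if it has at least $k$ red neighbors in $W$. Otherwise it is \emph{light}, and it has at least $d$ blue neighbors in $W$.

\begin{theorem}\label{thm:pendant}
For $h\ge3$ and $k\ge1$, we have $r(C_{2h}^k)=\max(2k+2h-1,\ k+3h-1)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:lower}, we only need a ring with a heavy vertex. Suppose there is none. For subsets of a red ring $C$, we apply Definition \ref{def:ordinary} and Lemma \ref{lem:prescribed} to the blue graph between $C$ and $W$. So every ordinary $h$-set $L\subseteq C$ lies on a blue ring alternating between $L$ and $W$. Put $D=k+h-1$. We will twice use that $K_{h,h}$ minus a perfect matching is Hamiltonian.

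\step{Step 1: If a red ring $C$ is not split, then each $v\in C$ lies in an ordinary $h$-subset of $C$, and hence on a blue ring.}
Take an $h$-set $L\subseteq C$ containing $v$. Suppose $L$ is split. Let $v'\in L$ be opposite to $v$, and let $y\in C$ be a twin of neither. Replacing a third vertex of $L$ by $y$ gives an ordinary set.

Suppose $L$ is a sunflower, and replace some $v'\in L\setminus\{v\}$ by some $y\in C\setminus L$. The result is not split, and it is a sunflower only if $y$ and $v'$ are twins. In that case, replacing a third vertex of $L$ by $y$ instead gives an ordinary set.

\step{Step 2: If a red ring $C$ is not split, then $|B(v)|\le D$ for each $v\in C$.}
Suppose $|B(v)|>D$. Choose an $h$-set $L\subseteq C$ containing $v$ and as many red neighbors of $v$ as possible, and put $b=|B_L(v)|$. If $b>0$, then $v$ is blue-complete to $C\setminus L$, so $|B(v)|\ge b+h+d$. In either case $|B(v)|>D+b$. It thus suffices to find a blue ring through $v$ that contains at most $h+b$ blue neighbors of $v$, for then $v$ is heavy. Any blue ring containing $L$ will do, so we are done if $L$ is ordinary.

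If $L$ is split, use the ordinary set from Step 1, which has at most $b+1$ blue neighbors of $v$. On the resulting blue ring, one of the two neighbors of $v'$ is red-adjacent to $v$. So this ring contains at most $(b+1)+(h-1)$ blue neighbors of $v$.

If $L$ is a sunflower with common part $Z$, then $k=d=h$. So $v$ has at least $h$ blue neighbors in $C$, and is therefore blue-complete to $C\setminus L$. There is a red ring on $L\cup(W\setminus Z)$. As it has no heavy vertex, another vertex of $L$ has a blue neighbor $y\in C\setminus L$. Then $L\cup Z\cup\{y\}$ spans a blue ring.

\smallskip
If $k<h$, no ring is split. By Steps 1 and 2, a vertex on a ring then has degree at most $D$ in both colors, contrary to $N-1>2D$. \emph{From now on $k=d\ge h$, and $N-1=2D$.}

\step{Step 3: If $L$ is an ordinary $h$-subset of a red ring $C$, then some $y\in C\setminus L$ has two red neighbors in $L$.}
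Take a blue ring alternating between $L$ and $W$. Each $v\in L$ has at least $k-h$ blue neighbors in $W$ off this ring. Since $v$ is not heavy, it has a red neighbor in $C\setminus L$. So if the assertion fails, the red edges between $L$ and $C\setminus L$ form a perfect matching. Then the vertices of $C$ span a blue ring, on which they are all heavy.

\step{Step 4: No ring is split.}
Suppose the red ring $C$ is split. Then it contains a set $L$ of $h$ twins, with common blue neighborhood $U\subseteq W$ of size $k$, and some $z\in U$ is blue-complete to $C$. Choose an $h$-set $S\subseteq U$ containing $z$ and as many red neighbors of $z$ as possible. Let $C'$ be a blue ring on $L\cup S$. The vertex $z$ has at least $k$ red neighbors off $C'$, all in $W$. Since $|W\setminus U|=k-1$, one of them lies in $U\setminus S$. So $S\setminus\{z\}\subseteq R(z)$, and $|R(z)|\ge D$.

By Step 3, some $y\in C\setminus L$ has red neighbors $x,x'\in L$. Let $L'$ consist of $z$ and $h-1$ vertices of $L$, including $x$ and $x'$. We check that $L'$ is an ordinary subset of $C'$. As $y$ is red-adjacent to $x$ and $x'$ but not to $z$, the set $L'$ is not a sunflower, and $x,z$ are not twins. If $x,z$ were opposite, then $x$ would be red-complete to both $C\setminus L$ and $W\setminus U$, although it would have only $k$ red neighbors off $C'$.

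By Lemma \ref{lem:prescribed}, some red ring contains $L'\cup\{y\}$. It contains at most $h-1$ red neighbors of $z$, so $z$ is heavy on it, a contradiction.

\smallskip
By Steps 1, 2, and 4, each vertex on a ring has degree exactly $D$ in both colors. Since it is not heavy,
\begin{equation}\label{eq:dirac}
\text{each vertex of a ring has at least $h$ neighbors on the ring in the color of the ring.}
\end{equation}

\step{Step 5: If $C$ is a red ring, $v\in C$, and $w\in R_W(v)$, then $w$ has at most one blue neighbor in $R_C(v)$.}
Suppose it has two, $x$ and $x'$. By \eqref{eq:dirac}, there is an $h$-set $L\subseteq R_C(v)\cup\{v\}$ containing $v,x,x'$. The vertex $w$ shows that $L$ is not a sunflower. A blue ring containing $L\cup\{w\}$ would violate \eqref{eq:dirac} at $v$. So $L$ is split, and $x,x'$ are twins opposite to $v$. By Step 4, some $y\in C$ is a twin of neither $v$ nor $x$.

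If $h\ge4$, replace a vertex of $L\setminus\{v,x,x'\}$ by $y$. The new set is ordinary, and on the resulting blue ring at least three vertices of $W$ are next to $x$ or $x'$. At most one of them is blue-adjacent to $v$. So $v$ has at most $(h-2)+1$ blue neighbors on this ring, contrary to \eqref{eq:dirac}.

If $h=3$, the ordinary set $\{v,x,y\}$ gives a blue ring. On it, $v$ is red-adjacent to $x$ and to a vertex next to $x$, so $vy$ is blue by \eqref{eq:dirac}. By symmetry $xy$ is blue, and likewise $x'y$ is blue. Then $y$ violates \eqref{eq:dirac} on $C$.

\step{Step 6: The contradiction.}
We may assume there is a red ring $C$. By averaging, some $w\in W$ has more than $h$ blue neighbors in $C$. If $v\in C$ were red-adjacent to $w$, then by \eqref{eq:dirac} two of these would lie in $R_C(v)$, contrary to Step 5. So $w$ is blue-complete to $C$.

Take an ordinary $h$-set $L\subseteq C$, and a blue ring $C'$ through $w$ that alternates between $L$ and $W$. The vertex $y$ of Step 3 lies off $C'$, is blue-adjacent to $w$, and has two red neighbors in $B_{C'}(w)$. This contradicts Step 5 with the colors exchanged.
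\end{proof}

\subsection{From the Cycle to the Tree}

We keep the notation above, with $h=p+1\ge3$ and $k=n+m-1$. Then $N$ is the right-hand side of \eqref{eq:odd}. Let $T=S_{2h-1}(n,m)$.

\begin{lemma}\label{lem:odd}
Our coloring contains a monochromatic $T$.
\end{lemma}
\begin{proof}
Suppose not. By Theorem \ref{thm:pendant}, we may assume there is a red ring $C$ with a heavy vertex. Call a vertex of $C$ \emph{low} if it has at most $m-1$ red neighbors in $W$, and \emph{very low} if it has at most $m-2$. Low vertices are light.

If $x$ is heavy, it has $n+m$ red neighbors off the path $P_x=xx^-\cdots x^{++}$. So every red path that starts at $x$ and has the same vertices as $P_x$ ends at a low vertex. Moreover $x^{++}$ is very low, since it is red-adjacent to $x^+$. Likewise $x^{--}$ is very low. We need the following fact.
\begin{itemize}
\item[($*$)] Let $L$ be an $h$-set of light vertices containing a very low vertex $\ell$ and another low vertex $\ell'$. Then $\ell$ and $\ell'$ have at least $d$ common red neighbors outside $L$.
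\end{itemize}
To prove it, merge $\ell$ and $\ell'$ into one vertex with neighborhood $B_W(\ell)\cap B_W(\ell')$. This has size at least $|W|-(2m-3)>d$, so Lemma \ref{lem:prescribed} applies. It yields a blue path from $\ell$ to $\ell'$ made up of $L$ and $h-1$ vertices of $W$. Each end has at least $n+d-1$ blue neighbors in $W$, hence at least $n$ off the path. If ($*$) failed, then at least $N-(2h-1)-(d-1)=n+m$ vertices off the path would be blue-adjacent to an end, giving a blue $T$.

\step{Case 1: There are two heavy vertices $x,y$ that are not consecutive on $C$.}
The map $v\mapsto v^{++}$ sends heavy vertices to light ones. So there are at least $h$ light vertices, and if there are exactly $h$, then one of $y^-,y^+$ is heavy. Thus we can orient $C$ so that there are $h$ light vertices other than $y^+$. The vertices $x,x^+,x^{++},y,y^+,y^{++}$ are distinct. Choose an $h$-set $L$ of light vertices that contains $\ell=x^{++}$ and $\ell'=y^{++}$ but not $y^+$.

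If $\ell y^+$ were red, the path $xx^-\cdots y^+\ell\cdots y$ would extend to a red $T$. If $\ell,\ell'$ had a common red neighbor $w\in W$, so would the path $xx^-\cdots\ell'w\ell\cdots y$, which leaves both $x^+$ and $y^+$ available as leaves. So the common red neighbors of $\ell,\ell'$ outside $L$ lie in $C\setminus(L\cup\{y^+\})$. This set has size $h-1<d$, contrary to ($*$).

\step{Case 2: Any two heavy vertices are consecutive.}
Then there are at most two. Let $x$ be one, and put $\ell=x^{++}$ and $\rho=|R_C(\ell)|$. Let $\Lambda$ be the set of low vertices. Rotating $P_x$ at the red neighbors of $\ell$ on it shows that $|\Lambda|\ge\rho-1$.

Choose $\ell^*\in\Lambda\setminus\{\ell\}$, red-adjacent to $\ell$ if possible. Choose an $h$-set $L$ of light vertices containing $\ell$, $\ell^*$, and as many red neighbors of $\ell$ as possible. By ($*$), the vertex $\ell$ has at least $d-m+2\ge n+1\ge3$ red neighbors in $C\setminus L$. In particular $h\ge n+1$. One of these neighbors is light, so $L\setminus\{\ell,\ell^*\}\subseteq R(\ell)$ and $\rho\ge h+n-1$. Now $|\Lambda\setminus\{\ell\}|+\rho\ge2\rho-2>2h-1$, so $\ell$ has a low red neighbor. Hence $\ell\ell^*$ is red too, and
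\[\rho\ge h+n,\qquad|\Lambda|\ge h+n-1.\]

Put $\ell'=x^{--}$, $K=B_W(\ell')$, and $\Lambda'=\Lambda\setminus\{\ell,\ell'\}$. Then $|K|\ge n+d$ and $|\Lambda'|\ge2m-2$. Let $K_1$ be the set of vertices of $K$ with at least $m$ blue neighbors in $\Lambda'$. Each vertex of $K\setminus K_1$ is red-adjacent to at least half of $\Lambda'$, so double counting gives $|K\setminus K_1|\le2m-2$. Since $d\ge2m-1$,
\[|K_1|\ge d-m+2\ge(d+3)/2.\]

We claim that all edges in $K$ that meet $K_1$ are red. Suppose $ww'$ is blue, with $w\in K_1$ and $w'\in K$. Reserve $m$ blue neighbors of $w$ in $\Lambda'$, and choose $h-1$ unreserved low vertices, including $\ell$ and $\ell'$. The set $Y=W\setminus\{w,w'\}$ has size at most $2d-3$. In $Y$, each low vertex has at least $d-1$ blue neighbors, and $\ell,\ell'$ have at least $d$ common ones. So there is a blue path from $\ell'$ to $\ell$ made up of the chosen vertices and $h-2$ vertices of $Y$. This is clear for $h=3$; for $h\ge4$, merge $\ell$ and $\ell'$ and use Lemma \ref{lem:prescribed} with $d-1$ in place of $d$. Prefixing $ww'$ gives a path on $2h-1$ vertices, and $\ell$ has at least $n+d-h\ge n$ blue neighbors in $W$ off it. This is a blue $T$, which proves the claim.

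Finally, follow $P_x$ to the first red neighbor of $\ell$ that comes after its first $h-2$ vertices, and then move to $\ell$. This red path $Q$ has at least $h$ vertices and contains at most $h-1$ red neighbors of $\ell$. So it misses at least $n+1$ vertices of $R_C(\ell)$, and $i=2h-1-|Q|$ satisfies $2\le i\le h-1$.

Since $k+|K|>|W|$, the vertex $x$ has a red neighbor $u_1\in K$. Choose further distinct vertices $u_2,\dots,u_i\in K$, taking $u_j\in K_1$ when $j$ is even or $j=i$. This needs $\lceil i/2\rceil\le|K_1|-1$ vertices of $K_1\setminus\{u_1\}$. Then $u_i\cdots u_1Q$ is a red path on $2h-1$ vertices. Off this path, $u_i$ has $n$ red neighbors in $K$ and $\ell$ has $m$ red neighbors in $C$. This is a red $T$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our bounds combine to give the main result.

\begin{theorem}\label{thm:main}
Let $n\ge m\ge2$. Then
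\begin{align*}
r(S_{2p}(n,m))&=\max(2n+2p-1,\ n+2m+3p-1)&&\text{for all }p\ge2,\\
r(S_{2p+1}(n,m))&=\max(2n+2m+2p-1,\ n+m+3p+1)&&\text{for all }p\ge1.
\end{align*}
\end{theorem}
\begin{proof}
The lower bounds follow from Lemma \ref{lem:lower}. For even links, the case $p=2$ is the theorem of Burr and Erd\H{o}s \cite{BE} that $r(S_4(n,m))=\max(2n+3,n+2m+5)$, and Lemmas \ref{lem:small}, \ref{lem:pp}, and \ref{lem:nopp} cover $p\ge3$. For odd links, Lemma \ref{lem:odd} covers $p\ge2$ and Lemma \ref{lem:three} covers $p=1$.
\end{proof}

We end with two open problems.
\begin{enumerate}
\item {[Double stars.]} The only remaining link length is $c=2$. There Burr's bound is not always exact \cite{GHK,NSZ}, and the Ramsey number is still unknown in general.
\item {[More stars.]} Attach stars to several vertices of a path. How far apart must their centers be for Burr's bound to be exact for all sizes of the stars?
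\end{enumerate}

\appendix
\section{The $c=3$ Case}\label{sec:three}

For $n\ge3$, the following lemma is due to Karamchedu and Klawe \cite{KK}. We give a short proof that includes $n=2$.

\begin{lemma}\label{lem:three}
For $n\ge m\ge2$, we have $r(S_3(n,m))\le2n+2m+1$.
\end{lemma}
\begin{proof}
Put $s=n+m$ and $T=S_3(n,m)$. Suppose that a coloring of $K_{2s+1}$ has no monochromatic $T$.

First suppose that every vertex has degree $s$ in both colors, and fix a vertex $u$. Each $v\in B(u)$ has a red neighbor in $R(u)$. As there is no red $T$, this forces $R(v)=R(u)$. So all edges between $R(u)$ and $B(u)$ are red. By symmetry they are all blue, which is absurd.

We may thus assume that a vertex $u$ is red-complete to a set $A$ of size $s+1$. Let $W$ consist of the other $s-1\ge3$ vertices. If $v\in W$ has a red neighbor in $A$, then it has at most $m$ red neighbors besides $u$. So each vertex of $W$ has at least $n+1$ blue neighbors in $A$, and any two vertices $v,v'\in W$ share one. As there is no blue $T$, at most $s$ other vertices are blue-adjacent to $v$ or $v'$. Hence $v$ and $v'$ have a common red neighbor in $A$, and at least $s-1\ge m+1$ common red neighbors in all.

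It follows that all vertices of $W$ have the same red neighborhood, which contains $u$ and some $a\in A$. For $v\in W$, the path $uva$ extends to a red $T$, with $n$ leaves in $A\setminus\{a\}$ and $m$ leaves in $W\setminus\{v\}$.
\end{proof}

\end{document}
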